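\documentclass[fleqn,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,framed}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\def\R{\mathbb{R}}
\def\E{\mathrm{E}}
\def\Var{\mathrm{Var}}
\def\vol{\mathrm{vol}}
\def\tr{\mathrm{tr}\,}
\def\II{\mathrm{II}}
\def\TV{\mathrm{TV}}

\begin{document}

\title{\Large\bf The distance between cone measure and surface measure\\ on the boundary of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cone measure and the normalized surface measure of the $\ell_p^n$ ball are at total variation distance $O(1/\sqrt n)$ for fixed $p$, by a theorem of Naor and Romik.
We determine how close these measures can be brought for a general convex body in $\R^n$ by a linear change of position.
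In the worst case the answer is $1-\Theta(n^{-1/4})$. In particular, there are symmetric bodies whose two measures are asymptotically singular in every position.
In contrast, the unit ball of every $n$-dimensional subspace of $L_p$ has a position in which the distance is $O(p/\sqrt n)$.
\end{abstract}

\section{Introduction}
There are two standard ways to choose a random point on the boundary of a convex body $K\subset\R^n$ with the origin in its interior.
One can choose it uniformly with respect to area, which gives the {\em surface measure} $\sigma_K$.
One can also choose a uniform point in $K$ and move it radially to the boundary, which gives the {\em cone measure} $\mu_K$.

\paragraph{Comparing the two measures.}
Our subject is the total variation distance between $\sigma_K$ and $\mu_K$ in high dimension. It matters for at least three reasons:
\begin{enumerate}
\item The cone measure is the more tractable of the two. It satisfies the concentration theorem of Gromov and Milman on uniformly convex bodies \cite{GM}, and on $\ell_p^n$ balls it can be represented through independent random variables \cite{RR,SZ}. A bound on the distance transfers such results to the surface measure.
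\item Any algorithm for sampling from $K$ also samples from $\mu_K$. If the two measures are close, it gives nearly uniform points of $\partial K$ as well.
\item The density of $\sigma_K$ with respect to $\mu_K$ is proportional to the length of the gradient of the gauge of $K$. The distance therefore measures whether this gradient lies in a thin spherical shell.
\end{enumerate}

\paragraph{Choosing a position.}
The cone measure commutes with linear maps and the surface measure does not. A very flat box has measures that are far apart, although they coincide for the cube.
The quantity of interest is therefore
\[
\delta(K)=\inf_{T\in GL_n}\|\sigma_{TK}-\mu_{TK}\|_{\TV}.
\]
Does $\delta(K)$ tend to zero with the dimension, uniformly in $K$? Is it at least bounded away from $1$?

We answer both questions in the negative and find the exact order of the worst case. The largest value of $\delta(K)$, over bodies with centroid at the origin, is $1-\Theta(n^{-1/4})$.
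The extremal bodies are symmetric. They have at most $4n$ distinguished facets, which carry almost none of the cone measure and, in every position, almost all of the surface area.

\paragraph{Related work.}
Naor and Romik \cite{NR} proved that the distance is at most $C_p/\sqrt n$ for the unit ball of $\ell_p^n$ in its standard position.
Naor \cite{N07} sharpened this to
\begin{equation}\label{eq:naor}
C\Big(1-\frac1p\Big)\Big|1-\frac2p\Big|\frac{\sqrt{np}}{n+p};
\end{equation}
see also the survey \cite{PTT}. These are the closest earlier results known to us.
The question for general bodies in a suitable position is not ours: we recall it as a conjecture of Naor \cite{N07}.
We have not checked the wording of that conjecture, but Theorem~\ref{thm:main} rules out any general bound that stays away from $1$.

Our construction starts by smoothing a polytope with the potential $-\log\cos$.
For the cube, products of cosines were used to reduce surface area by Kindler, O'Donnell, Rao and Wigderson \cite{KORW} and by Alon and Klartag \cite{AK}, and Naor \cite{N24} used Orlicz balls to make all hyperplane projections small.
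We need such a bound for an intersection of two cubes, where there is no product structure.
We then add facets by Blaschke addition, and control their cone measure by the argument behind the Kneser--S\"uss inequality \cite{Sch}.

\paragraph{Regular bodies.}
The rate $1/\sqrt n$ nevertheless holds far beyond $\ell_p^n$. We prove it for all subspaces of $L_p$ with $1\le p<\infty$.
This class contains all central sections of $\ell_p$ balls and, for $p=1$, all polars of zonoids.
Independent coordinates are no longer available, and we use the variance inequality of Brascamp and Lieb \cite{BL} instead.
We also record a short argument for well-rounded bodies of bounded curvature.

\paragraph{Notation.}
Throughout, $n\ge2$, convex bodies contain the origin in their interior, and symmetric means $K=-K$.
The letters $c,C$ denote positive absolute constants that may change from line to line.
We write $B^n$ for the Euclidean unit ball, $dS$ for area on $\partial K$, and $\nu(x)$ for the outer unit normal, which is unique almost everywhere.
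The support function of $K$ is $h_K$, and $h(x)=x\cdot\nu(x)=h_K(\nu(x))$. Then
\[
d\mu_K=\frac{h\,dS}{n\,\vol(K)},\qquad d\sigma_K=\frac{dS}{S(\partial K)}.
\]
The {\em area measure} $S_K$ is the image of $dS$ on the unit sphere under $\nu$.
For probability measures we set $\|P-Q\|_{\TV}=\sup_F|P(F)-Q(F)|$.
We write $\partial_v$ for the derivative along a vector $v$.

\section{Boundary measures and our main results}
This section reformulates the choice of position, describes the extremal bodies, and states our results.

For a nonzero $n\times n$ matrix $A$, let $\sigma_K^A$ be the probability measure on $\partial K$ proportional to $|A\nu|\,dS$.
It is well defined because $S_K$ is not concentrated on a hyperplane.

\begin{lemma}\label{lem:position}
We have $\delta(K)=\min_{A\ne0}\|\sigma_K^A-\mu_K\|_{\TV}$.
\end{lemma}
\begin{proof}
An invertible map $T$ carries $\mu_K$ to $\mu_{TK}$. It multiplies the area element by $|\det T|\,|A\nu|$, where $A=(T^{-1})^{\mathsf T}$, and so it carries $\sigma_K^A$ to $\sigma_{TK}$.
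The measure $\sigma_K^A$ is unchanged when $A$ is rescaled, and it is continuous in $A\ne0$ with respect to total variation. The claim follows because invertible matrices are dense.
\end{proof}

Matrices of rank one are allowed in this lemma. Facets that dominate the area in every position must therefore be visible from every direction.
We obtain suitable normals from Kashin's theorem \cite{Kas}: there is a constant $c_0>0$ such that every $\R^n$ has two orthonormal bases $u_1,\dots,u_n$ and $u_{n+1},\dots,u_{2n}$ with
\begin{equation}\label{eq:kashin}
\sum_{j=1}^{2n}|u_j\cdot\theta|\ge c_0\sqrt n\,|\theta|\qquad\text{for all }\theta\in\R^n.
\end{equation}
Set $\psi(s)=-\log\cos s$ for $|s|<\pi/2$, and $\psi(s)=\infty$ otherwise.

\begin{framed}
\noindent{\bf The body $K_a$, for $a>0$}
\begin{enumerate}
\item Let $L=\{x\in\R^n:\sum_{j=1}^{2n}\psi(u_j\cdot x)\le(n-1)/2000\}$.
\item Let $K_a$ be the symmetric convex body with area measure
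\[
S_{K_a}=S_L+\frac{a\,\vol(L)}{2\pi}\sum_{j=1}^{2n}(\delta_{u_j}+\delta_{-u_j}).
\]
\end{enumerate}
\end{framed}

Here $\delta_u$ is the unit mass at $u$. The second step uses Minkowski's theorem: a finite even measure on the sphere that is not concentrated on a hyperplane is the area measure of a unique symmetric convex body \cite[Sections 8.1--8.2]{Sch}.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that, for all $n\ge2$,
\[
1-\frac C{n^{1/4}}\le\sup_K\delta(K)\le1-\frac c{n^{1/4}},
\]
where $K$ ranges over convex bodies in $\R^n$ with centroid at the origin. The lower bound is achieved by symmetric bodies.
\end{theorem}

The lower bound comes from the following more precise statement, which we prove in Section~\ref{sec:separation}.

\begin{prop}\label{prop:separation}
For every $a>0$, the body $K=K_a$ has a Borel set $F\subset\partial K$ such that
\[
\mu_K(F)\le a\,\mu_K(\partial K\setminus F)
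\qquad\text{and}\qquad
\sigma_K^A(F)\ge c\,a\sqrt n\;\sigma_K^A(\partial K\setminus F)\quad\text{for all }A\ne0.
\]
\end{prop}

Indeed, the proposition gives $\sigma_K^A(F)-\mu_K(F)\ge1-1/(ca\sqrt n)-a$, and we take $a=n^{-1/4}$.
Moving the apex of the cones does not help. For an apex $z\in K$, the height $h$ becomes $h-z\cdot\nu\le2h$, so the cone measure of $F$ at most doubles.

Another choice of $a$ has a consequence for sampling. For $a=1/(c\sqrt n)$, the set $F$ has at least half the area in every position, while $\mu_K(F)\le1/(c\sqrt n)$.
A procedure that returns one of $N$ samples from the cone measure then needs $N\ge c\sqrt n/4$ to come within distance $1/4$ of the surface measure.
This order is optimal for symmetric bodies. In John's position $1\le h\le\sqrt n$, so accepting a sample with probability $1/h$ gives an exact surface sample after at most $\sqrt n$ trials on average.

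The next proposition is the upper bound in Theorem~\ref{thm:main}. It shows that no construction can improve the exponent $1/4$.

\begin{prop}
If $K$ has its centroid at the origin, then $\delta(K)\le1-1/(1+(n+2)^{1/4})$.
\end{prop}
\begin{proof}
Choose the position in which the uniform distribution on $K$ has identity covariance. Then $B^n\subset K$ by \cite[Theorem 4.1]{KLS}, so $h\ge1$.
Polar integration gives $\int|x|^2d\mu_K=n+2$, and hence $\int h\,d\mu_K\le m$, where $m=\sqrt{n+2}$.

Write $d\sigma_K/d\mu_K=\bar h/h$ with $\bar h=n\,\vol(K)/S(\partial K)\ge1$, and set $\omega=1-\|\sigma_K-\mu_K\|_{\TV}$. We have
\[
\omega=\int\min\Big(1,\frac h{\bar h}\Big)d\sigma_K\ge\frac1{\bar h},
\qquad
\omega=\int\min\Big(1,\frac{\bar h}h\Big)d\mu_K\ge\int\frac{\bar h}{\bar h+h}\,d\mu_K\ge\frac{\bar h}{\bar h+m},
\]
where the last step is Jensen's inequality. Use the first bound if $\bar h\le\sqrt m$ and the second otherwise. In both cases $\omega\ge1/(1+\sqrt m)$.
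\end{proof}

Our second theorem extends the rate of Naor and Romik to all subspaces of $L_p$.

\begin{theorem}\label{thm:Lp}
Let $1\le p<\infty$, and let $K\subset\R^n$ be the unit ball of a norm that embeds isometrically in $L_p$. Then
\[
\delta(K)\le\frac{Cp}{\sqrt n}.
\]
\end{theorem}

For $\ell_p^n$ itself, (\ref{eq:naor}) has a better dependence on $p$. We do not know whether the factor $p$ is optimal for general subspaces.
Finally, a curvature bound controls the distance without any change of position.

\begin{prop}\label{prop:curv}
Suppose that $rB^n\subset K\subset RB^n$, and that $\partial K$ is of class $C^2$ with principal curvatures at most $\kappa$. Then
\[
\|\sigma_K-\mu_K\|_{\TV}\le R\sqrt{\frac{\kappa}{r(n-1)}}.
\]
\end{prop}

\section{Variance analysis}
This section proves the two positive results, Proposition~\ref{prop:curv} in Section~\ref{sec:curv} and Theorem~\ref{thm:Lp} in Section~\ref{sec:Lp}.
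Both proofs bound the relative variance
\[
\mathcal R(Z)=\frac{\Var(Z)}{\E Z^2}=1-\frac{(\E Z)^2}{\E Z^2}
\]
of a nonnegative random variable $Z$, and then apply the following elementary lemma.

\begin{lemma}\label{lem:variance}
Let $P$ and $Q$ be probability measures, with $dP/dQ$ proportional to $Z\in L^2(Q)$. Then $\|P-Q\|_{\TV}^2\le\mathcal R(Z)$, where the moments are taken under $Q$.
\end{lemma}
\begin{proof}
Normalize so that $\E Z=1$, and let $F=\{Z>1\}$. The distance is $d=P(F)-Q(F)$, which is the covariance of $Z$ and $1_F$.
Since $Q(F)\le1-d\le1-d^2$, the Cauchy--Schwarz inequality gives $d^2\le\Var(Z)(1-d^2)$. This rearranges to the claim.
\end{proof}

\subsection{Bounded curvature}\label{sec:curv}
Let $\II$ be the second fundamental form of $\partial K$. We use Minkowski's quadratic inequality \cite[Theorem 7.2.1]{Sch}, applied to $K$ and the ball:
\begin{equation}\label{eq:quadratic}
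\int_{\partial K}\tr\II\;dS\le(n-1)\frac{S(\partial K)^2}{n\,\vol(K)}.
\end{equation}
It plays the role of a Poincar\'e inequality on the boundary; see Colesanti \cite{Col} for this point of view.

\begin{proof}[Proof of Proposition~\ref{prop:curv}]
Let $y=x-h\nu$ be the tangential part of $x$. On $\partial K$ we have $\mathrm{div}\,y=n-1-h\,\tr\II$ and $\nabla h=\II\,y$.
The divergence of $y/h$ integrates to zero, so
\[
(n-1)\int\frac{dS}h-\int\tr\II\;dS=\int\frac{y\cdot\II\,y}{h^2}\,dS\le\frac{\kappa R^2}r\int\frac{dS}h.
\]
Together with (\ref{eq:quadratic}), this shows that, under $\mu_K$,
\[
\mathcal R(1/h)=1-\frac{S(\partial K)^2}{n\,\vol(K)\int h^{-1}dS}\le\frac{\kappa R^2}{r(n-1)}.
\]
Lemma~\ref{lem:variance} completes the proof.
\end{proof}

\subsection{Subspaces of $L_p$}\label{sec:Lp}
The main step towards Theorem~\ref{thm:Lp} is a thin-shell estimate for the gradient of a potential.

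\begin{lemma}\label{lem:score}
Let $v_1,\dots,v_N$ be nonzero vectors that span $\R^n$. Set $\varphi(t)=|t|^p$ if $p\ge4$, and $\varphi(t)=(t^2+\eta^2)^{p/2}$ if $1\le p<4$, where $\eta>0$ is small enough in terms of $p$ and the $v_j$.
Let $V(x)=\sum_j\varphi(v_j\cdot x)$, and let $X$ have density $\rho$ proportional to $e^{-V}$.
Then there is a matrix $A\ne0$ such that
\[
\mathcal R\big(|A\nabla V(X)|\big)\le\frac{Cp^2}n.
\]
\end{lemma}
\begin{proof}
Functions inside expectations are evaluated at $X$. Write
\[
t_j=v_j\cdot X,\qquad s_j=(\E t_j^2)^{1/2},\qquad H=\nabla^2V=\sum_j\varphi''(t_j)\,v_jv_j^{\mathsf T}.
\]
We repeatedly use the identity $\E[f\,\partial_vV]=\E[\partial_vf]$. It applies because $\rho$ decays exponentially and the functions involved, with their derivatives, grow at most polynomially.

A linear change of variables affects neither the law of the $t_j$ nor the conclusion. We may thus assume that
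\begin{equation}\label{eq:fisher}
\E[\nabla V\,\nabla V^{\mathsf T}]=\E H=I.
\end{equation}
This normalizes the Fisher information matrix; see \cite{LYZ} for its geometric counterpart.
Since $|v_j|^2=\E[t_j\,\partial_{v_j}V]\le s_j|v_j|$, we have the Cram\'er--Rao bound
\begin{equation}\label{eq:CR}
|v_j|\le s_j.
\end{equation}

{\bf Reduction to a Hessian estimate.}
The Brascamp--Lieb inequality \cite[Theorem 4.1]{BL} states that $\Var(f)\le\E[\nabla f\cdot H^{-1}\nabla f]$ when $H$ is positive definite. For $f$ and $g\ge0$ of polynomial growth, it implies
\begin{equation}\label{eq:BL}
\Var(f)\le\E g\qquad\text{whenever}\qquad(\nabla f\cdot z)^2\le g\;z\cdot Hz\ \text{ everywhere, for all }z\in\R^n.
\end{equation}
This form also holds for semidefinite $H$: add $\lambda|x|^2$ to $V$ and let $\lambda\downarrow0$.

Let $P$ be an orthogonal projection of rank $k\ge1$. Set $W=|P\nabla V|$ and
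\[
J(P)=\E[P\nabla V\cdot HP\nabla V]=\sum_j\E\big[\varphi''(t_j)\,(Pv_j\cdot\nabla V)^2\big].
\]
We have $\E W^2=k$ and $\nabla(W^2)=2HP\nabla V$, so (\ref{eq:BL}) gives $\Var(W^2)\le4J(P)$. Therefore
\[
\mathcal R(W)\le\frac{\E(W-\sqrt k)^2}k\le\frac{\Var(W^2)}{k^2}\le\frac{4J(P)}{k^2}.
\]
It remains to find $P$ of rank at least $n/2$ with $J(P)\le Cp^2n$.

{\bf The case $p\ge4$.}
We take $P=I$. Set $D=p(p-1)\sum_j|v_j|^4\,\E|t_j|^{p-4}$.
Increasing functions of $|t_j|$ are positively correlated, so $s_j^2\,\E|t_j|^{p-4}\le\E|t_j|^{p-2}$. By (\ref{eq:CR}) and (\ref{eq:fisher}),
\[
D\le\sum_j|v_j|^2\,\E\varphi''(t_j)=n.
\]
Since $\partial_v^2\rho=((\partial_vV)^2-\partial_v^2V)\rho$, two integrations by parts along each $v_j$ give
\[
J(I)=\sum_j\E[\varphi''(t_j)\,v_j\cdot Hv_j]+\sum_j|v_j|^4\,\E\varphi''''(t_j)=\E\,\tr H^2+(p-2)(p-3)D.
\]
For each entry $H_{il}$, the Cauchy--Schwarz inequality yields
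\[
(\nabla H_{il}\cdot z)^2=\Big(\sum_j\varphi'''(t_j)\,v_{ji}v_{jl}\,(v_j\cdot z)\Big)^2
\le p(p-1)(p-2)^2\Big(\sum_j|t_j|^{p-4}v_{ji}^2v_{jl}^2\Big)\,z\cdot Hz.
\]
Applying (\ref{eq:BL}) and summing over $i,l$, we get $\E\,\tr H^2\le n+(p-2)^2D$. Hence $J(I)\le2p^2n$.

{\bf The case $1\le p<4$.}
The $s_j$ have positive limits as $\eta\downarrow0$, so we may assume that $\eta\le\min_js_j$. Set $b_j=s_j^{p-2}$.
Each $t_j$ is centered and logconcave. Its density is therefore at least $c_1/s_j$ on $[-c_1s_j,c_1s_j]$ for an absolute constant $c_1\in(0,1)$, and $\E t_j^6\le Cs_j^6$; see \cite[Section 5]{LV}.

From $\varphi'(t)=pt(t^2+\eta^2)^{p/2-1}$ we see that $\varphi'(t)\ge c\,b_js_j$ for $c_1s_j/2\le t\le c_1s_j$. It follows that
\[
\E\varphi''(t_j)\ge\frac{2c_1}{s_j}\varphi'(c_1s_j)\ge c\,b_j,\qquad\E[t_j\varphi'(t_j)]\ge c\,b_js_j^2.
\]
Since $\sum_j\E[t_j\varphi'(t_j)]=\E[X\cdot\nabla V]=n$, we obtain
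\begin{equation}\label{eq:trace}
\sum_jb_js_j^2\le Cn.
\end{equation}

The function $\varphi''$ can be very large near zero, and the next claim deals with this. For a unit vector $e$ and a continuous function $f\ge0$, define
\[
\Lambda_e(f)=\int_{e^\perp}\sup_{r\in\R}\,(f\rho)(y+re)\,dy.
\]
\begin{claim}\label{claim:split}
If $v_j\cdot e\ne0$, then
\[
\E[\varphi''(t_j)f]\le Cb_j\Big(\frac{s_j\,\Lambda_e(f)}{|v_j\cdot e|}+(\E f^{3/2})^{2/3}\Big).
\]
\end{claim}
To see this, first integrate along lines parallel to $e$. The event $|t_j|\le s_j$ contributes at most $2\varphi'(s_j)\Lambda_e(f)/|v_j\cdot e|$, and $\varphi'(s_j)\le8b_js_j$.
For $|t|\ge s_j$ we have $\varphi''(t)\le24|t|^{p-2}\le24b_j(t/s_j)^2$. H\"older's inequality and the bound on $\E t_j^6$ then give the second term.

\begin{claim}\label{claim:third}
There is an orthogonal projection $P$ of rank $\lceil n/2\rceil$ such that $\E|\partial_\theta V|^3\le C$ for all unit vectors $\theta$ in its range.
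\end{claim}
For any unit vectors $\theta$ and $e$, we have
\[
\Lambda_e(|\partial_\theta V|)\le\int_{\R^n}|\partial_e\partial_\theta\rho|\le\E|\partial_eV\,\partial_\theta V|+\E|e\cdot H\theta|\le2,
\]
by (\ref{eq:fisher}) and the Cauchy--Schwarz inequality. Moreover $\E|\partial_\theta V|^{3/2}\le1$.
Claim~\ref{claim:split} with $e=v_j/|v_j|$, together with (\ref{eq:CR}), gives $\E[\varphi''(t_j)|\partial_\theta V|]\le Cb_js_j/|v_j|$.
Integration by parts now shows that
\[
\E|\partial_\theta V|^3=2\,\E\big[|\partial_\theta V|\;\theta\cdot H\theta\big]\le C\,\theta\cdot M\theta,
\qquad\text{where }M=\sum_j\frac{b_js_j}{|v_j|}\,v_jv_j^{\mathsf T}.
\]
By (\ref{eq:CR}) and (\ref{eq:trace}), we have $\tr M\le Cn$. The $\lceil n/2\rceil$ smallest eigenvalues of $M$ are thus at most $2C$, and we let $P$ project onto the corresponding eigenvectors. This proves Claim~\ref{claim:third}.

We now bound $J(P)$. Let $U$ be a differentiable convex function on $\R$ that tends to infinity in both directions.
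If $U'(r)\ge0$, then monotonicity of $U'$ gives
\[
U'(r)^2e^{-U(r)}=U'(r)^2\int_r^\infty U'e^{-U}\le\int_\R|U'|^3e^{-U},
\]
and the same bound holds for $U'(r)<0$ by reflection.
Applied on each line parallel to $e$, this shows that $\Lambda_e((\partial_eV)^2)\le\E|\partial_eV|^3$.

For each $j$ with $Pv_j\ne0$, take $e=Pv_j/|Pv_j|$, so that $v_j\cdot e=|Pv_j|\le s_j$. The two claims, with $f=(\partial_eV)^2$, give
\[
\E\big[\varphi''(t_j)\,(Pv_j\cdot\nabla V)^2\big]\le Cb_j|Pv_j|^2\Big(\frac{s_j}{|Pv_j|}+1\Big)\le2Cb_js_j^2.
\]
Summing over $j$ and using (\ref{eq:trace}), we conclude that $J(P)\le Cn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
The norm has the form $\|x\|^p=\int|v(\omega)\cdot x|^p\,d\omega$, where $v$ is an $\R^n$-valued function in $L_p$.
Approximating $v$ by simple functions gives norms $\|x\|_k=(\sum_{j\le N_k}|v_j^{(k)}\cdot x|^p)^{1/p}$ that converge to $\|x\|$ uniformly on the unit sphere.
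Apply Lemma~\ref{lem:score} to each of them, and call the resulting potentials and matrices $V_k$ and $A_k$.
If $p<4$, choose $\eta_k$ so small that also $N_k^{1/p}\eta_k\to0$; otherwise set $\eta_k=0$. Then
\[
\|x\|_k\le V_k(x)^{1/p}\le\|x\|_k+N_k^{1/p}\eta_k,
\]
so $V_k\to V=\|\cdot\|^p$ pointwise, and the functions $e^{-V_k}$ have a common exponentially decaying majorant.
By convexity, the gradients $\nabla V_k$ have a common polynomial majorant and converge to $\nabla V$ almost everywhere.
After normalizing the $A_k$ and passing to a subsequence, we have $A_k\to A\ne0$.
Dominated convergence gives $\mathcal R(|A\nabla V(X)|)\le Cp^2/n$, where $X$ has density proportional to $e^{-V}$.

By polar integration, $\Theta=X/\|X\|$ has law $\mu_K$ and is independent of $\|X\|$. This is the general form \cite{PTT} of the representation in \cite{RR,SZ}. Almost surely,
\[
|A\nabla V(X)|=p\|X\|^{p-1}Z(\Theta),\qquad\text{where }Z=\frac{|A\nu|}h.
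\]
The quantity $1-\mathcal R$ is multiplicative over independent factors and is at most $1$. Hence $\mathcal R(Z(\Theta))\le Cp^2/n$.
Since $Z$ is proportional to $d\sigma_K^A/d\mu_K$, the theorem follows from Lemmas~\ref{lem:variance} and \ref{lem:position}.
\end{proof}

\section{Separation}\label{sec:separation}
This section proves Proposition~\ref{prop:separation}.
The key property of $L$ is that it is narrow in all the directions $u_j$, while each of its hyperplane projections has volume at most a constant times $\vol(L)$.

\begin{lemma}\label{lem:L}
The body $L$ is symmetric, smooth and strictly convex. It satisfies $h_L(u_j)\le\pi/2$ for all $j$, and
\[
\int_{\partial L}|\nu\cdot\theta|\,dS\le127\,\vol(L)\,|\theta|\qquad\text{for all }\theta\in\R^n.
\]
\end{lemma}
\begin{proof}
Write $\Psi(x)=\sum_j\psi(u_j\cdot x)$, $m=n-1$ and $\ell=m/2000$, so that $L=\{\Psi\le\ell\}$.
We use the elementary facts
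\[
\psi''=e^{2\psi},\qquad\psi(s)\ge s^2/2,\qquad\psi(s)\le s^2\ \text{ for }|s|\le1,\qquad\sum_j(u_j\cdot x)^2=2|x|^2.
\]
The set $L$ is a compact subset of the open polytope $\{x:|u_j\cdot x|<\pi/2\text{ for all }j\}$. On this polytope $\Psi$ is smooth, even and strictly convex. This gives the first assertions.

{\bf Growth of central sections.}
Fix $j$, and let $w(r)$ be the $m$-dimensional volume of $\{\Psi\le r\}\cap u_j^\perp$.
This function vanishes for $r\le0$, and it is logconcave by the Brunn--Minkowski inequality.
\begin{claim}\label{claim:growth}
For all $r\ge0$, we have $w(\ell-r)\le e^{-4r}w(\ell)$.
\end{claim}
Since $\Psi(x)\ge|x|^2$ and $\vol(B^m)\le(2\pi e/m)^{m/2}$, we have
\[
w(\ell)\le(2\pi e/2000)^{m/2}.
\]
For a lower bound at a higher level, let $G$ be a centered Gaussian vector in $u_j^\perp$ with covariance $I/32$.
The Khatri--\v Sid\'ak inequality \cite{Kha,Sid} states that $\Pr(G\in E\cap E')\ge\Pr(G\in E)\Pr(G\in E')$ when $E$ is a symmetric convex set and $E'$ is a symmetric slab.
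Combined with Markov's inequality, it gives
\[
\Pr\Big(|G|^2\le\frac m{16}\text{ and }|u_i\cdot G|\le1\text{ for all }i\Big)\ge\frac12\Big(\frac{31}{32}\Big)^{2n}\ge\Big(\frac3{16}\Big)^{m/2},
\]
where we used $2n\le4m$ and $(31/32)^8\ge3/4$.
On this event, $\Psi(G)\le2|G|^2\le m/8$. The density of $G$ is at most $(2\pi/32)^{-m/2}$, so
\[
\frac{w(m/8)}{w(\ell)}\ge\Big(\frac3{16}\cdot\frac{2000}{32e}\Big)^{m/2}\ge e^{m/2}.
\]
The concave function $\log w$ therefore has average slope at least $4$ on $[\ell,m/8]$, and hence on every subinterval of $(0,\ell]$. This proves the claim.

{\bf Decay of marginals.}
Let $g(s)$ be the $m$-dimensional volume of $L\cap\{u_j\cdot x=s\}$, for $|s|<\pi/2$.
This set is a section of the symmetric convex set $\{x:\sum_{i\ne j}\psi(u_i\cdot x)\le\ell-\psi(s)\}$.
By Brunn's theorem, its volume is at most that of the parallel central section. Claim~\ref{claim:growth} thus gives
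\[
g(s)\le w(\ell-\psi(s))\le e^{-4\psi(s)}g(0).
\]
Since $g$ is logconcave, it follows that
\[
\psi''(s)g(s)=e^{2\psi(s)}g(s)\le\sqrt{g(0)g(s)}\le g(s/2).
\]
Integrating in $s$, we obtain $\int_L\psi''(u_j\cdot x)\,dx\le2\,\vol(L)$ for every $j$. For a unit vector $\theta$, this yields
\begin{equation}\label{eq:hessian}
\int_L\partial_\theta^2\Psi\,dx=\sum_j(u_j\cdot\theta)^2\int_L\psi''(u_j\cdot x)\,dx\le4\,\vol(L).
\end{equation}

{\bf Passing to the boundary.}
On $\partial L$ we have $\nu=\nabla\Psi/|\nabla\Psi|$, and convexity gives $h|\nabla\Psi|=x\cdot\nabla\Psi\ge\Psi(x)-\Psi(0)=\ell$.
By the Cauchy--Schwarz inequality and the divergence theorem,
\[
\Big(\int_{\partial L}|\nu\cdot\theta|\,dS\Big)^2
\le\int_{\partial L}\frac{dS}{|\nabla\Psi|}\int_{\partial L}(\nu\cdot\theta)\,\partial_\theta\Psi\,dS
\le\frac{n\,\vol(L)}\ell\int_L\partial_\theta^2\Psi\,dx.
\]
Since $n/\ell\le4000$, the right-hand side is at most $16000\,\vol(L)^2$ by (\ref{eq:hessian}). The lemma follows.
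\end{proof}

We can now prove Proposition~\ref{prop:separation}, and with it Theorem~\ref{thm:main}.
We use Minkowski's first inequality \cite[Theorem 7.2.1]{Sch}: for convex bodies $K_1$ and $K_2$,
\begin{equation}\label{eq:first}
\frac1n\int h_{K_2}\,dS_{K_1}\ge\vol(K_1)^{(n-1)/n}\,\vol(K_2)^{1/n}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:separation}]
Let $K=K_a$ and $b=a\,\vol(L)/(2\pi)$. Let $F$ be the set of points of $\partial K$ at which the normal is unique and equal to one of the vectors $\pm u_j$.
The measure $S_L$ has no atoms, because $L$ is strictly convex. Under $\nu$, area on $\partial K\setminus F$ therefore maps to $S_L$, and area on $F$ maps to $b\sum_j(\delta_{u_j}+\delta_{-u_j})$.

We first consider the cone measure. By (\ref{eq:first}) and Lemma~\ref{lem:L},
\[
\vol(K)^{(n-1)/n}\,\vol(L)^{1/n}\le\frac1n\int h_L\,dS_K=\vol(L)+\frac{2b}n\sum_{j=1}^{2n}h_L(u_j)\le(1+a)\,\vol(L).
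\]
A second application of (\ref{eq:first}), with the two bodies exchanged, gives
\[
\mu_K(\partial K\setminus F)=\frac1{n\,\vol(K)}\int h_K\,dS_L\ge\Big(\frac{\vol(L)}{\vol(K)}\Big)^{(n-1)/n}\ge\frac1{1+a}.
\]
This is the first assertion.

We next consider the surface measure. By (\ref{eq:kashin}) and Lemma~\ref{lem:L}, for every $\theta\in\R^n$,
\[
\int_F|\nu\cdot\theta|\,dS=2b\sum_{j=1}^{2n}|u_j\cdot\theta|
\ge\frac{c_0\,a\sqrt n}\pi\,\vol(L)\,|\theta|
\ge\frac{c_0\,a\sqrt n}{127\pi}\int_{\partial K\setminus F}|\nu\cdot\theta|\,dS.
\]
Given $A\ne0$, substitute $\theta=A^{\mathsf T}G$ with $G$ a standard Gaussian vector in $\R^n$, and take expectations.
Since $\E|\nu\cdot A^{\mathsf T}G|=\sqrt{2/\pi}\,|A\nu|$, we obtain
\[
\int_F|A\nu|\,dS\ge\frac{c_0\,a\sqrt n}{127\pi}\int_{\partial K\setminus F}|A\nu|\,dS,
\]
which is the second assertion.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
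\bibitem{AK} N.~Alon and B.~Klartag, {\em Economical toric spines via Cheeger's inequality}, J. Topol. Anal., 1 (2009), pp.~101--111.
\bibitem{BL} H.~J. Brascamp and E.~H. Lieb, {\em On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal., 22 (1976), pp.~366--389.
\bibitem{Col} A.~Colesanti, {\em From the Brunn--Minkowski inequality to a class of Poincar\'e-type inequalities}, Commun. Contemp. Math., 10 (2008), pp.~765--772.
\bibitem{GM} M.~Gromov and V.~D. Milman, {\em Generalization of the spherical isoperimetric inequality to uniformly convex Banach spaces}, Compositio Math., 62 (1987), pp.~263--282.
\bibitem{KLS} R.~Kannan, L.~Lov\'asz, and M.~Simonovits, {\em Isoperimetric problems for convex bodies and a localization lemma}, Discrete Comput. Geom., 13 (1995), pp.~541--559.
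\bibitem{Kas} B.~S. Kashin, {\em Diameters of some finite-dimensional sets and classes of smooth functions}, Izv. Akad. Nauk SSSR Ser. Mat., 41 (1977), pp.~334--351.
\bibitem{Kha} C.~G. Khatri, {\em On certain inequalities for normal distributions and their applications to simultaneous confidence bounds}, Ann. Math. Statist., 38 (1967), pp.~1853--1867.
\bibitem{KORW} G.~Kindler, R.~O'Donnell, A.~Rao, and A.~Wigderson, {\em Spherical cubes and rounding in high dimensions}, in Proc. 49th IEEE Symposium on Foundations of Computer Science, 2008, pp.~189--198.
\bibitem{LV} L.~Lov\'asz and S.~Vempala, {\em The geometry of logconcave functions and sampling algorithms}, Random Structures Algorithms, 30 (2007), pp.~307--358.
\bibitem{LYZ} E.~Lutwak, D.~Yang, and G.~Zhang, {\em The Cramer--Rao inequality for star bodies}, Duke Math. J., 112 (2002), pp.~59--81.
\bibitem{N07} A.~Naor, {\em The surface measure and cone measure on the sphere of $\ell_p^n$}, Trans. Amer. Math. Soc., 359 (2007), pp.~1045--1079.
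\bibitem{N24} A.~Naor, {\em Extension, Separation and Isomorphic Reverse Isoperimetry}, Memoirs of the European Mathematical Society, EMS Press, 2024.
\bibitem{NR} A.~Naor and D.~Romik, {\em Projecting the surface measure of the sphere of $\ell_p^n$}, Ann. Inst. H. Poincar\'e Probab. Statist., 39 (2003), pp.~241--261.
\bibitem{PTT} J.~Prochno, C.~Th\"ale, and N.~Turchi, {\em Geometry of $\ell_p^n$-balls: Classical results and recent developments}, arXiv:1808.10435.
\bibitem{RR} S.~T. Rachev and L.~R\"uschendorf, {\em Approximate independence of distributions on spheres and their stability properties}, Ann. Probab., 19 (1991), pp.~1311--1337.
\bibitem{SZ} G.~Schechtman and J.~Zinn, {\em On the volume of the intersection of two $L_p^n$ balls}, Proc. Amer. Math. Soc., 110 (1990), pp.~217--224.
\bibitem{Sch} R.~Schneider, {\em Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.
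\bibitem{Sid} Z.~\v Sid\'ak, {\em Rectangular confidence regions for the means of multivariate normal distributions}, J. Amer. Statist. Assoc., 62 (1967), pp.~626--633.
\end{thebibliography}
}

\end{document}
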